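\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\bN}{\mathbf N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Topologizations of an extension of a topological field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological field, extension of a ring topology, discriminate sequence}
\subjclass{12J99, 54H13}

\begin{document}

\begin{abstract}
We solve the extension problem for field topologies, posed by Hinrichs in 1964. The topology of
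any topological field extends to each of its algebraic extensions. For transcendental extensions
the answer is negative: there is a topological field $K$ of cardinality $\aleph_1$ such that $K(t)$
has no Hausdorff ring topology for which the inclusion $K\to K(t)$ is continuous. In every
characteristic we also obtain a totally disconnected topological field that is not a proper
subfield of any topological field, and hence does not embed in a connected one. All results are
proved in ZFC.
\end{abstract}

\maketitle

\section{Principal Problems}

Our subject is the following question.

\begin{problem}\label{pr1}
Let $K$ be a topological field and let $L$ be a field containing $K$. Is the topology of $K$
induced by a ring (or field) topology on $L$?
\end{problem}

By a {\em ring topology} we mean a Hausdorff topology making subtraction and multiplication
jointly continuous. If inversion is continuous too, we speak of a {\em field topology}, and a
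{\em topological field} is a field with such a topology. When the answer to Problem~\ref{pr1} is
affirmative, the topology of $K$ is said to {\em extend} to $L$. One may also ask for less, namely,
only that $L$ be a topological algebra over $K$.

\begin{problem}\label{pr2}
Let $K$ be a topological field and let $L$ be a field containing $K$. Does $L$ admit a ring
topology for which the inclusion $K\to L$ is continuous?
\end{problem}

Problem~\ref{pr2} was posed by Hinrichs \cite{Hin}, who arrived at it from a question of Henriksen
on algebras of continuous functions. He divided it into the algebraic case and the purely
transcendental case, obtained partial results, and left both cases open. Both problems have
affirmative answers if $L$ has finite degree over $K$ (take the product topology), or if the
topology of $K$ comes from a valuation. Williamson \cite{Wil} extended the usual topology of
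$\mathbb C$ to $\mathbb C(t)$. Podewski \cite{Pod} treated transcendental extensions of countable
fields, and Arnautov later treated simple transcendental extensions of $\sigma$-bounded fields.
General references are the books \cite{AGM} and \cite{Wie}. We know of no previous solution of
either of Hinrichs's two cases for an arbitrary topological field.

A related question, recorded in the Dniester Notebook \cite{Dn}, asks whether every topological
field embeds in a connected one. Waterman and Bergman \cite{WB} proved that every discrete field
does.

We settle all these questions. For algebraic extensions, Problems~\ref{pr1} and~\ref{pr2} always
have affirmative answers (Theorem~\ref{t:alg}). For $L=K(t)$, Problem~\ref{pr1} has a negative
answer in every characteristic, even for a locally bounded $K$ (Theorem~\ref{t:strict}), and
Problem~\ref{pr2} has a negative answer in characteristic zero (Theorem~\ref{t:weak}). The
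counterexamples have the least possible cardinality, $\aleph_1$. Combining the positive and
negative results, we obtain a totally disconnected topological field with no proper topological
field extension (Theorem~\ref{t:max}).

The method bears some resemblance to the work of Banakh, Protasov, and Sipacheva \cite{BPS} on sets with a monoid
action. They use a {\em discriminate sequence}: a transfinite sequence each term of which satisfies
every inequality that is formed from the earlier data and holds at the intended limit. They then
control the largest topology in which a filter on this sequence converges, refuting each unwanted
coincidence by an inspection of the term of largest index. For polynomial maps of a field, a term
has the required property as soon as it is transcendental over the earlier data. Our
counterexamples are generated by a sequence of this kind, of length $\w_1$, and unwanted
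relations are again refuted from the top down. One difference is that some terms, called traps,
stay away from zero in $K$ but are forced close to zero in $K(t)$. For the positive result we
compute, as in \cite{BPS}, the trace of the largest topology in which a given filter converges.

Two ideas should be credited. The coding in Definition~\ref{d:special} is a simple form of
the coding of special sequences in Banach space theory, carried out on $\w_1$ by Argyros,
L\'opez-Abad, and Todorcevic \cite{ALT}. The fact that uncountably many inverses may be impossible
to adjoin, although countably many can be, was discovered for Banach algebras by Bollob\'as
\cite{Bol}.

Section~\ref{s:largest} describes the largest ring topology on an extension and gives a criterion
for it to induce the original topology. In Section~\ref{s:field} we construct the field used in the
counterexamples and prove that its generators satisfy no unwanted relations. In
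Section~\ref{s:traps} we show that the relevant topologies on $K(t)$ cannot avoid the traps. The
main theorems are stated and proved in Section~\ref{s:main}.

\section{The largest ring topology on an extension}\label{s:largest}

We pass from ring topologies to field topologies by the following result of Gelbaum, Kalisch, and
Olmsted \cite{GKO}.

\begin{proposition}\label{p:gko}
Let $\sigma$ be a ring topology on a field. The sets
$$
\widetilde W=\{w/(1+w'):w,w'\in W\},
$$
where $W$ is a neighborhood of zero with $-1\notin W$, form a base at zero of a field topology
$\tilde\sigma\subset\sigma$.
\end{proposition}

In the rest of this section $K$ is a field with a ring topology, and $L$ is a field containing $K$.
Call a set $N\subset L$ {\em absorbing} if for every $b\in L$ there is a neighborhood $V$ of zero in
$K$ with $Vb\subset N$. The absorbing sets form a filter. Call a polynomial {\em simple} if it has
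no constant term, has degree at most $1$ in each variable, and has coefficients in $\{0,1,-1\}$.
For a sequence $\bN=(N_n)_{n\ge1}$ of absorbing sets, put
$$
W(\bN)=\{P(y_1,\dots,y_r): r\ge1,\ P\text{ is simple},\ y_n\in N_n\text{ for }n\le r\}.
$$
Descriptions of the following type are familiar from the theory of topologies determined by
sequences \cite{PZ}.

\begin{proposition}\label{p:largest}
The sets $W(\bN)$ form a base at zero of a possibly non-Hausdorff topology $\sigma_L$ on $L$. It is
the largest topology for which the ring operations and the inclusion $K\to L$ are continuous.
\end{proposition}

\begin{proof}
These sets form a filter base. Put $N'_n=N_{2n-1}\cap N_{2n}$. Using the odd variables for one
polynomial and the even variables for the other, we see that differences and products of elements
of $W(\bN')$ lie in $W(\bN)$. Given $c\in L$, put $N''_n=\{y\in N_{2n-1}:cy\in N_{2n}\}$.
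Multiplying a simple polynomial by $c$ amounts to replacing the last variable $y_n$ of each
monomial by $cy_n$, so $cW(\bN'')\subset W(\bN)$. Thus the ring operations are continuous. The
inclusion is continuous because $W(\bN)\supset N_1$.

In any other topology with these properties, the neighborhoods of zero are absorbing. Given such a
neighborhood $N_0$, choose symmetric neighborhoods $N_n$ with $N_n+N_n+N_nN_n\subset N_{n-1}$. A
simple polynomial with first variable $y$ has the form
\begin{equation}\label{e:horner}
P=P_0+\varepsilon y+yP_1,
\end{equation}
where $\varepsilon\in\{0,1,-1\}$ and $P_0,P_1$ are simple polynomials in the other variables.
Induction on the number of variables gives $W(\bN)\subset N_0$.
\end{proof}

\begin{definition}\label{d:tame}
The extension $L$ is {\em tame} if there are sets $\Lambda_1\subset\Lambda_2\subset\cdots$ of
$K$-linear maps $L\to K$ and positive integers $d(b)$, $b\in L$, such that
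\begin{enumerate}
\item $\lambda_0(1)=1$ for some $\lambda_0\in\Lambda_1$;
\item for any $b\in L$ and $j\ge d(b)$ there is a finite set $F(b,j)\subset K$ such that, for each
$\lambda\in\Lambda_j$, we have $\lambda(b)\in F(b,j)$, and the map $y\mapsto\lambda(by)$ is a sum of
at most $j$ maps $f\lambda'$ with $f\in F(b,j)$ and $\lambda'\in\Lambda_{j+1}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:tame}
If $L$ is tame, then $\sigma_L$ is a ring topology inducing the topology of $K$. If, in addition,
$K$ is a topological field, then $\tilde\sigma_L$ also induces the topology of $K$.
\end{proposition}

\begin{proof}
We first show that $\lambda_0$ is $\sigma_L$-continuous. Given a neighborhood $U_1$ of zero in $K$,
choose symmetric neighborhoods $U_2,U_3,\dots$ such that $U_j$ contains every sum of two elements
of $U_{j+1}$ and $j$ elements of $U_{j+1}U_{j+1}$. The sets
$$
O_j=\{y\in L:\lambda(y)\in U_j\text{ for all }\lambda\in\Lambda_j\}
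$$
decrease. For $n\ge 1$ and $b\in L$, put $j(n,b)=2^n3^{d(b)}$ and choose a neighborhood $V_{n,b}$
of zero in $K$ with $V_{n,b}F(b,j(n,b))\subset U_{j(n,b)+1}$. The sets
$N_n=\bigcup_{b\in L}V_{n,b}\,b$ are absorbing.

Let $y_n=v_nb_n$, where $v_n\in V_{n,b_n}$, and call $j(n,b_n)$ the rank of $y_n$. Different
variables have different ranks. We claim that a simple polynomial in variables of rank at least $i$
takes its value in $O_i$. Argue by induction on the number of variables. Let $y=vb$ be the variable
of least rank $j\ge i$, and write the polynomial as in \eqref{e:horner}. The values of $P_0$ and
$P_1$ lie in $O_{j+1}$. For $\lambda\in\Lambda_j$, both $\lambda(P_0)$ and $\lambda(y)=v\lambda(b)$
lie in $U_{j+1}$, and $\lambda(yP_1)$ is a sum of at most $j$ terms
$vf\lambda'(P_1)\in U_{j+1}U_{j+1}$. Hence the value of $P$ lies in $O_j\subset O_i$. In particular,
$\lambda_0(W(\bN))\subset U_1$.

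So $\lambda_0$ is a continuous retraction onto $K$, and $\sigma_L$ induces the topology of $K$. The
closure of zero in $L$ is an ideal not containing $1$, so $\sigma_L$ is Hausdorff.

Finally, if $y=w/(1+w')$ belongs to $K$, then $y(1+\lambda_0(w'))=\lambda_0(w)$. Therefore
$\widetilde W\cap K\subset\widetilde U$ whenever $\lambda_0(W)\subset U\not\ni-1$. In a topological
field the sets $\widetilde U$ form a base at zero, which proves the second assertion.
\end{proof}

\begin{proposition}\label{p:algtame}
Algebraic extensions and extensions of countable dimension are tame.
\end{proposition}

\begin{proof}
Let $L$ be algebraic over $K$. Take a well-ordered family $(a_\alpha)$ generating $L$, and let
$n_\alpha$ be the degree of $a_\alpha$ over $K(a_\beta:\beta<\alpha)$. The finite products
$\prod a_\alpha^{i_\alpha}$ with $0\le i_\alpha<n_\alpha$ form a basis of $L$ over $K$. For a set $S$
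of indices, let $L_S$ be the span of the basis elements involving only indices from $S$. Call $S$
stable if $a_\alpha^{n_\alpha}\in L_S$ for all $\alpha\in S$.

The expansion of $a_\alpha^{n_\alpha}$ involves finitely many indices, none greater than $\alpha$.
By transfinite induction, each index lies in a finite stable set, and hence so does each finite set
of indices. If $S$ is finite and stable, with largest element $\alpha$, then $S\setminus\{\alpha\}$
is stable, and induction on $|S|$ shows that $L_S$ is the ring $L_{S\setminus\{\alpha\}}[a_\alpha]$.

Given $b\in L$, take a finite stable $S$ with $b\in L_S$. Then $L=\bigoplus_mL_Sm$, where $m$ runs
over the basis elements involving no index from $S$. So the matrix of multiplication by $b$ is
block diagonal, and all its blocks are equal to the matrix of multiplication by $b$ on $L_S$. Let
each $\Lambda_j$ consist of all coordinate functionals, let $d(b)=\dim L_S$, and let $F(b,j)$ consist
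of zero and the entries of this block. These data satisfy Definition~\ref{d:tame}.

Now let $L$ be spanned by $b_1,b_2,\dots$, and fix a $K$-linear map $\lambda_0:L\to K$ with
$\lambda_0(1)=1$. Let $\Lambda_j$ be the finite set of maps $y\mapsto\lambda_0(ey)$, where $e$ is a
product of at most $j$ factors from $\{b_1,\dots,b_j\}$. It suffices to choose $d(b)$ so that $b$ is
in the span of $b_1,\dots,b_{d(b)}$.
\end{proof}

\section{A field generated by a discriminate sequence}\label{s:field}

Fix a countable field $k$. An ordinal is identified with the set of smaller ordinals; thus
$Y\setminus\delta=\{\zeta\in Y:\zeta\ge\delta\}$. For each $\beta<\w_1$ fix an injection
$e_\beta:\beta\to\w$, and for $\alpha<\beta$ define the finite set
$$
C(\alpha,\beta)=\{\zeta<\alpha:e_\alpha(\zeta)\le e_\beta(\alpha)\}.
$$

By recursion we shall attach to each $\xi<\w_1$
\begin{itemize}
\item a finite non-empty set $X_\xi$ of new indeterminates;
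\item a finite set $Y_\xi\subset\xi$;
\item a finite set $G_\xi$ of linear forms in $X_\xi$ with coefficients in $K_{Y_\xi}$.
\end{itemize}
Here $K_J$ denotes the field of rational functions over $k$ in the indeterminates
$\bigcup_{\zeta\in J}X_\zeta$. We put $K=K_{\w_1}$. We shall often use the fact that extensions
generated by disjoint sets of indeterminates are linearly disjoint.

A set $J\subset\w_1$ is {\em hereditary} if $Y_\xi\subset J$ for all $\xi\in J$. It is {\em closed}
if, in addition, $C(\alpha,\beta)\subset J$ for all $\alpha<\beta$ in $J$.

\begin{lemma}\label{l:closed}
The least closed set containing a given finite set is finite. If $Y$ is closed, then so is
$Y\cup\delta$ for every $\delta<\w_1$.
\end{lemma}

\begin{proof}
Start with the given finite set and repeat the following step. Take the largest element $\alpha$
not yet treated, and add $Y_\alpha$ and all $C(\alpha,\beta)$ with $\beta>\alpha$ in the current
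set. Only ordinals below $\alpha$ are added, so the treated ordinals decrease and the process stops.
The result is closed. The second assertion holds because
$Y_\alpha\cup C(\alpha,\beta)\subset\alpha$.
\end{proof}

There will be three kinds of ordinals.
\begin{itemize}
\item Zero and the limit ordinals are {\em free}. For them $X_\xi=\{x_\xi\}$ and
$Y_\xi=G_\xi=\emptyset$.
\item A {\em denominator} has $X_\xi=\{x_\xi\}$ and $G_\xi=\{x_\xi,zx_\xi\}$ for some
$z\in K_{Y_\xi}$.
\item A {\em trap} has a closed set $Y_\xi$, satisfies condition $(*)$ below, and carries the
following additional data: a linear form $\eta_\xi$ in $X_\xi$ over $K_{Y_\xi}$; a {\em constant}
$z_\xi\in K_{Y_\xi}$; an {\em order} $d=d_\xi\ge1$; limit ordinals
$\delta^1_\xi<\dots<\delta^d_\xi$ in $Y_\xi$, called its {\em marks}; and a {\em history}, which is a
finite sequence of ordinals below $\xi$.
\end{itemize}
The {\em block} of a trap $\xi$ is the set $H_\xi=(Y_\xi\cup\{\xi\})\setminus\delta^1_\xi$. Its
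{\em cells} are the sets
$$
\{\zeta\in Y_\xi:\delta^i_\xi<\zeta<\delta^{i+1}_\xi\},\qquad 1\le i\le d,\quad\text{where }
\delta_\xi^{d+1}=\xi.
$$

\begin{definition}\label{d:mon}
Let $T$ be a finite set of traps and let $J\subset\w_1$ be finite. A {\em $T$-monomial on $J$} is a
finite product of factors of the following types:
\begin{enumerate}
\item elements of $G_\xi$, where $\xi\in J$;
\item forms $\eta_\xi$, where $\xi\in J\setminus T$ is a trap;
\item differences $z_\xi-\eta_\xi$, where $\xi\in J\cap T$, each used at most $d_\xi$ times.
\end{enumerate}
It is {\em proper} if it has at least one factor. The set $J$ is {\em $T$-consistent} if $1$ is not
a $K_I$-linear combination of proper $T$-monomials on $J$, where
$I=\bigcup_{\xi\in J}Y_\xi\setminus J$.
\end{definition}

By linear disjointness, this notion does not change if $I$ is replaced by any larger set disjoint
from $J$. The condition imposed on a trap $\xi$ is the following.
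\begin{itemize}
\item[$(*)$] For every finite set $T\ni\xi$ of traps, if all cells of $\xi$ are $T$-consistent, then
$H_\xi$ is $T$-consistent.
\end{itemize}

The data of a trap other than its history, taken up to renaming the indeterminates $X_\xi$, form
its {\em design}. Condition $(*)$ depends only on the design and on the data attached to the elements
of $Y_\xi$. We can therefore carry out the recursion as follows. At a free ordinal $\delta$, there are
only countably many possible data of a denominator or a trap that mention only ordinals below
$\delta$. Enumerate all of them, with repetitions if necessary, and attach them to
$\delta+1,\delta+2,\dots$. In the end, every design satisfying $(*)$ occurs with every history.

Let $\fa$ be the $k$-linear span of all non-empty products of elements of $\bigcup_\xi G_\xi$. It is
a non-zero ideal of the ring $R=k+\fa$. The denominators ensure that $K$ is the field of fractions
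of $R$.

\begin{definition}
Two distinct traps are {\em compatible} if their blocks are disjoint, or if the block of one is
contained in a cell of the other.
\end{definition}

\begin{theorem}\label{t:cons}
If $T$ is a finite set of pairwise compatible traps, then $1$ is not a $k$-linear combination of
proper $T$-monomials on any finite set.
\end{theorem}

\begin{proof}
The proof consists of two claims. Throughout, consistent means $T$-consistent.

\begin{claim}\label{c:glue}
Let $J_1$ and $J_2$ be disjoint consistent sets such that $Y_\zeta\cap J_2=\emptyset$ for all
$\zeta\in J_1$. Then $J_1\cup J_2$ is consistent.
\end{claim}

\begin{proof}
Put $F=K_{\w_1\setminus J_2}$. There is an $F$-linear map $K\to F$ that fixes $1$ and annihilates the
proper monomials on $J_2$. Monomials on $J_1$ lie in $F$. Hence this map turns a representation of $1$
by proper monomials on $J_1\cup J_2$, with coefficients in $K_{\w_1\setminus(J_1\cup J_2)}$, into such
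a representation by proper monomials on $J_1$.
\end{proof}

Call a finite set $J$ {\em full} if there is an ordinal $\gamma$ such that $J\cap\gamma=\emptyset$,
the set $\gamma\cup J$ is hereditary, and $\delta^1_\xi\ge\gamma$ for all $\xi\in T\cap J$.

\begin{claim}\label{c:full}
Every full set is consistent.
\end{claim}

\begin{proof}
We use induction on $|J|$, the empty set being consistent. Call an element of $J$ maximal if it
belongs to no $Y_\zeta$ with $\zeta\in J$.

Suppose that some maximal element $\xi$ is not in $T$. The proper monomials on $\{\xi\}$ are
polynomials in $X_\xi$ without constant term, so $\{\xi\}$ is consistent. The set $J\setminus\{\xi\}$
is full, and Claim~\ref{c:glue} applies.

Now suppose that all maximal elements belong to $T$. Their blocks are contained in $J$, and they are
pairwise disjoint by compatibility and maximality. Let $\xi$ be the maximal element with the largest
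first mark, and let $Z$ be the union of $\delta^1_\xi$ and the blocks of the other maximal elements.
Both $Z$ and $Z\cup H_\xi$ are hereditary, and $Z\cap H_\xi=\emptyset$. Since $Z\cup H_\xi$ contains
all maximal elements, it contains $J$. Hence $J\setminus H_\xi\subset Z$, and so
$Y_\zeta\cap H_\xi=\emptyset$ for all $\zeta\in J\setminus H_\xi$. It follows that $J\setminus H_\xi$
is full, and therefore consistent.

The $i$th cell of $\xi$ is full, with $\gamma=\delta^i_\xi+1$. Indeed, $Y_\xi$ is hereditary, and by
compatibility a member of $T$ lying in this cell has its whole block in the cell. So all cells of
$\xi$ are consistent, and $H_\xi$ is consistent by $(*)$. Apply Claim~\ref{c:glue} to
$J\setminus H_\xi$ and $H_\xi$.
\end{proof}

Every finite set lies in a finite hereditary set, which is full with $\gamma=0$. The theorem follows.
\end{proof}

To apply Theorem~\ref{t:cons}, we need families of traps from which compatible representatives can
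be selected.

\begin{definition}\label{d:special}
A sequence $S=(\xi_1,\dots,\xi_m)$ of traps, all of the same order $d(S)$ and with the same constant
$z(S)$, is {\em special} if
\begin{enumerate}
\item the history of $\xi_i$ is $(\xi_1,\dots,\xi_{i-1})$ for each $i$;
\item $\xi_i<\delta^1_{\xi_{i+1}}$ for $i<m$;
\item $\xi_l\in C(\alpha,\beta)$ whenever $l<i<j$, $\alpha\in H_{\xi_i}\setminus\{\xi_i\}$, and
$\beta\in H_{\xi_j}\setminus\{\xi_j\}$.
\end{enumerate}
A special sequence of order $d$ is {\em complete} if $m=d^3(d+3)$.
\end{definition}

\begin{lemma}\label{l:few}
A trap $\xi$ of order $d$ is compatible with all but at most $d+3$ terms of any special sequence.
\end{lemma}

\begin{proof}
The intervals $[\delta^1_{\xi_l},\xi_l]$ are pairwise disjoint, so at most $d+1$ of them contain
$\xi$ or a mark of $\xi$. Consider any other term $\xi_l$ that is not compatible with $\xi$. Its block
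meets $H_\xi$, so its interval lies strictly between two consecutive ordinals among
$\delta^1_\xi,\dots,\delta^d_\xi,\xi$. If $\xi_l$ belonged to $Y_\xi$, then $H_{\xi_l}$ would lie in a
cell of $\xi$. Thus $\xi_l\notin Y_\xi$, and $Y_\xi$ meets $H_{\xi_l}\setminus\{\xi_l\}$. If there were
three such terms, with indices $l<i<j$, then condition (3) and the closedness of $Y_\xi$ would give
$\xi_l\in Y_\xi$, a contradiction.
\end{proof}

\begin{proposition}\label{p:select}
Let $S_1,\dots,S_r$ be complete special sequences, not necessarily distinct, with
$\sum_l1/d(S_l)\le1$. Then there is a finite set $T$ of pairwise compatible traps containing exactly
one term of each $S_l$.
\end{proposition}

\begin{proof}
For each $d$, at most $d$ indices $l$ satisfy $d(S_l)\le d$. Sequences of different orders have no
common terms. We treat the orders one at a time, from the smallest to the largest.

Consider the sequences of order $d$. By condition (1), the common terms of two of them form a common
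initial segment. Divide the positions into $d^2$ consecutive intervals of length $d(d+3)$. There are
fewer than $d^2$ pairs of sequences, so on one of these intervals any two sequences either coincide or
have no common term. Restrict the sequences to this interval. From each distinct restriction in turn,
choose one trap compatible with all traps chosen before. This is possible by Lemma~\ref{l:few},
because at most $d-1$ traps have been chosen before, each of order at most $d$. A trap occupies the same
position in all special sequences containing it, so each $S_l$ receives exactly one chosen trap.
\end{proof}

\section{Ring topologies on $K(t)$ and the existence of traps}\label{s:traps}

We keep the notation of Section~\ref{s:field}, and let $t$ be a further indeterminate. Traps come
from identities such as the following one, which reflects the failure of Gauss's lemma over rings
that are not integrally closed.

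\begin{example}
For indeterminates $x,y_0,y_1$ over a field $F_0$, we have
$$
y_0=-y_1t+\frac{-xy_0+(y_0-xy_1)t+y_1t^2}{t-x}.$$
Thus $y_0$ is small whenever the coefficients $y_1$, $xy_0$, and $y_0-xy_1$ are small compared with
the functions of $t$ that they multiply. However, $y_0$ is not in the $F_0$-linear span of these
coefficients.
\end{example}

The next lemma is the general form of this observation.

\begin{lemma}\label{l:residue}
Let $F_0$ be a field and let $E\subset F_0(x)$ be a finite-dimensional $F_0$-subspace. There is a
finite set $B\subset F_0(t)$ containing $1$ with the following property. If an $F_0(x)$-linear map
$\lambda:F_0(x,t)\to F_0(x)$ satisfies
$$
\lambda(b)\in F_0\quad\text{and}\quad\lambda\Bigl(\frac b{t-x}\Bigr)\in E\qquad\text{for all }b\in B,
$$
then $\lambda(1)=0$.
\end{lemma}

\begin{proof}
Choose a non-zero $q\in F_0[x]$ and an integer $N\ge1$ such that $qE$ consists of polynomials of
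degree less than $N$. Put
$$
B=\{t^j/q(t):0\le j\le\deg q\}\cup\{t^j:0\le j\le N+1\}.
$$
The identity
$$
\frac1{t-x}=\frac{q(x)}{q(t)(t-x)}+\frac{q(t)-q(x)}{t-x}\cdot\frac1{q(t)}
$$
shows that $p=\lambda(1/(t-x))$ belongs to $F_0[x]$. Hence
$$
\lambda\Bigl(\frac{t^{N+1}}{t-x}\Bigr)=x^{N+1}p+\sum_{j=0}^Nx^{N-j}\lambda(t^j)
$$
is a polynomial whose coefficient of $x^N$ is $\lambda(1)$. This polynomial lies in $E$, so its degree
is less than $N$.
\end{proof}

\begin{lemma}\label{l:onemark}
Let $\delta$ be a limit ordinal, and let $H$ be a finite set of ordinals greater than $\delta$ such
that $(\delta+1)\cup H$ is hereditary. Put $F=K_{(\delta+1)\cup H}$ and let $c\in F^\times$. Then
there are a finite set $B\subset K_\delta(t)$ and linear forms $\eta,u_b,u_b'$ $(b\in B)$ over $F$,
in a finite set $X$ of new indeterminates, with the following properties.
\begin{enumerate}
\item $\displaystyle\eta=\sum_{b\in B}u_bb+\frac c{t-x_\delta}\sum_{b\in B}u_b'b$.
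\item Let $T$ be any finite set of traps for which $H$ is $T$-consistent. Let $\mathcal N$ consist of
the powers $\eta^j$ with $j\ge2$ and of the products $\mu g_1\cdots g_p\eta^j$, where $j\ge 0$, $\mu$
is a $T$-monomial on $H$, each $g_i$ is one of the forms $u_b,u_b'$, and either $\mu$ is proper or
$p\ge1$. Then $1$ and $\eta$ are linearly independent over $K_\delta$ modulo the $K_\delta$-linear span
of $\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_\delta$, so that $K_{\delta+1}=K_\delta(x)$. For $T$ as in (2), let $Q_T$ be the
$K_\delta$-linear span of all $T$-monomials on $H$.

\begin{claim}\label{c:AR}
There is a $K_\delta(x)$-linear map $\pi_T:F\to K_\delta(x)$ such that $\pi_T(1)=1$, $\pi_T$
annihilates the proper $T$-monomials on $H$, and $\pi_T(c^{-1}Q_T)$ has finite dimension over
$K_\delta$.
\end{claim}

\begin{proof}
Let $A$ be the $K_\delta(x)$-algebra generated by the finitely many factors of types (1) and (2) in
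Definition~\ref{d:mon}, for $J=H$. Let $\fn$ be the ideal of $A$ generated by these factors. The ring
$A$ is Noetherian. Since the factors of type (3) have bounded multiplicities, the $K_\delta(x)$-linear
span $M$ of the $T$-monomials on $H$ is a finitely generated $A$-module. So is $M'=M+c^{-1}M$. By the
Artin--Rees lemma \cite[Corollary~10.10]{AM}, there is an $s$ with $M\cap\fn^sM'\subset\fn M$.

By consistency, some $K_\delta(x)$-linear functional on $M$ sends $1$ to $1$ and annihilates the proper
monomials. It vanishes on $\fn M$. Hence it extends to a functional $\pi_T$ on $F$ that vanishes on
$\fn^sM'$. All but finitely many $T$-monomials $\mu$ have at least $s$ factors of types (1) and (2), and
for these $\pi_T(c^{-1}\mu)=0$.
\end{proof}

Only $T\cap H$ matters in this claim, so finitely many maps $\pi_T$ suffice. Let $E$ be the sum of the
corresponding spaces $\pi_T(c^{-1}Q_T)$. Let $B$ be given by Lemma~\ref{l:residue} for $E$ and
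$F_0=K_\delta$.

Regard (1) as a linear equation in $F(t)$ with unknowns $\eta,u_b,u_b'\in F$. Choose a basis
$s_1,\dots,s_n$ of its space of solutions, which is non-zero because $1\in B$. Let
$X=\{y_1,\dots,y_n\}$, and define the forms $\eta,u_b,u_b'$ to be the coordinates of the general
solution $\sum_iy_is_i$. Then (1) holds.

To prove (2), note that all elements involved are homogeneous in $X$. In degree $0$, consistency
shows that $1$ is not in the span of $\mathcal N$. So if (2) fails, then there is a relation of degree
$1$ of the form
$$
(1-a)\eta=\sum_br_bu_b+\sum_br_b'u_b',
$$
where $r_b,r_b'\in Q_T$ and $a$ is a $K_\delta$-linear combination of proper $T$-monomials on $H$. This
relation holds for every solution of (1) over $F$. In other words, the assignment
$$
1\mapsto1-a,\qquad b\mapsto r_b,\qquad \frac{cb}{t-x}\mapsto r_b'
$$
respects all $F$-linear relations between the functions on the left. It therefore extends to an
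$F$-linear map $\lambda:F(t)\to F$. We have
$$
\pi_T\lambda(1)=1,\qquad\pi_T\lambda(b)\in K_\delta,\qquad
\pi_T\lambda\Bigl(\frac b{t-x}\Bigr)=\pi_T(c^{-1}r_b')\in E.
$$
The restriction of $\pi_T\lambda$ to $K_\delta(x,t)$ contradicts the choice of $B$.
\end{proof}

Call a ring topology on $K(t)$ {\em admissible} if each neighborhood of zero contains $c\fa$ for some
$c\in K^\times$.

\begin{proposition}\label{p:trap}
Let $W$ be a neighborhood of zero in an admissible topology on $K(t)$. Let $z\in K$, and let $d\ge1$ be
such that $d!\ne0$ in $k$. Then there are designs of order $d$ with constant $z$, satisfying $(*)$ and
having arbitrarily large first marks, such that $\eta_\xi\in W$ for every trap $\xi$ with one of these
designs.
\end{proposition}

\begin{proof}
Choose a neighborhood $W_1$ of zero such that every sum of $d$ elements of $W_1+W_1W_1$ lies in $W$.
For each finite $B\subset K(t)$, choose $a(B)\in K^\times$ with
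$$
\sum_{b\in B}a(B)\,\fa\,b\subset W_1.
$$
Since the fields $K_\delta$ are countable, there are unboundedly many limit ordinals $\delta<\w_1$ such
that $a(B)\in K_\delta$ for all finite $B\subset K_\delta(t)$. Choose such an ordinal $\delta_1$, as
large as required, with $z\in K_{\delta_1}$. Then choose $c_1,\delta_2,c_2,\dots,\delta_d,c_d$ in turn,
where $\delta_1<\dots<\delta_d$ are ordinals of this kind, so that
$$
c_i\in K_{\delta_{i+1}}^\times\quad\text{and}\quad\frac{c_i}{t-x_{\delta_i}}\in W_1.
$$
Here $\delta_{d+1}=\w_1$.

Start with a finite closed set $Y$ containing all $\delta_i$ and such that $z,c_1,\dots,c_d\in K_Y$.
For $i=d,d-1,\dots,1$, do the following. Put $H^i=\{\zeta\in Y:\delta_i<\zeta<\delta_{i+1}\}$ and apply
Lemma~\ref{l:onemark} to $\delta_i$, $H^i$, and $c_i$. We obtain a set $B_i\subset K_{\delta_i}(t)$ and
forms $\eta_i,u_{i,b},u'_{i,b}$ in a new set $X^i$ of indeterminates. Put
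$$
G^i=\{u_{i,b}/a(B_i),\ u'_{i,b}/a(B_i):b\in B_i\}.
$$
Enlarge $Y$ to a finite closed set such that $K_Y$ contains the coefficients of $\eta_i$ and of the
forms in $G^i$. By Lemma~\ref{l:closed}, this can be done by adding only ordinals below $\delta_i$. So
the sets $H^i,\dots,H^d$ do not change.

The design consists of the final set $Y$, the indeterminates $\bigcup_iX^i$, the forms $\bigcup_iG^i$,
the form $\eta=\eta_1+\dots+\eta_d$, the constant $z$, and the marks $\delta_1,\dots,\delta_d$. Its
cells are $H^1,\dots,H^d$.

\begin{claim}
This design satisfies $(*)$.
\end{claim}

\begin{proof}
Suppose that all $H^i$ are $T$-consistent. Put $v_i=z-\eta_1-\dots-\eta_i$. Let $\M_i$ be the set of
products $\mu_1\cdots\mu_iv_i^j$ having at least one factor, where $0\le j\le i$ and each $\mu_l$ is a
possibly empty product of a $T$-monomial on $H^l$ and elements of $G^l$. Then $\M_0$ is empty, and
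$\M_d$ is the set of proper monomials on the block in $(*)$. We prove by induction on $i$ that $1$ is not
in the $K_{\delta_1}$-linear span of $\M_i$.

The field $\Omega=K_{\delta_i}(X^1,\dots,X^{i-1})$ contains $v_{i-1}$ and all products
$\mu_1\cdots\mu_{i-1}$. Let $\mathcal N$ be the set from Lemma~\ref{l:onemark}(2) for the $i$th
application of that lemma. By linear disjointness, $1$ and $\eta_i$ are linearly independent over
$\Omega$ modulo the $\Omega$-linear span of $\mathcal N$. So there is an $\Omega$-linear map
$\Phi:K(X^1,\dots,X^i)\to\Omega$ with
$$
\Phi(1)=1,\qquad\Phi(\eta_i)=v_{i-1}/i,\qquad\Phi(\mathcal N)=\{0\}.
$$
Since $v_i=v_{i-1}-\eta_i$ and $a(B_i)\in K_{\delta_i}$, the map $\Phi$ annihilates every element of
$\M_i$ in which $\mu_i$ is non-empty. Moreover,
$$
\Phi(v_i^j)=(1-j/i)\,v_{i-1}^j,
$$
which vanishes for $j=i$. Thus $\Phi$ fixes $1$ and maps $\M_i$ into the $k$-linear span of $\M_{i-1}$.
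This proves the inductive step.
\end{proof}

For a trap $\xi$ with this design we have $G^i\subset\fa$, and so $u_{i,b},u'_{i,b}\in a(B_i)\fa$. By
Lemma~\ref{l:onemark}(1), each $\eta_i$ lies in $W_1+W_1W_1$. Hence $\eta_\xi\in W$.
\end{proof}

\begin{proposition}\label{p:special}
Under the assumptions of Proposition~\ref{p:trap}, for every $m$ there is a special sequence
$(\xi_1,\dots,\xi_m)$ of order $d$ with constant $z$ such that $\eta_{\xi_i}\in W$ for all $i$.
\end{proposition}

\begin{proof}
For a design $D$ with closed set $Y$ and first mark $\delta$, write $D^\circ=Y\setminus\delta$.
Proposition~\ref{p:trap} provides an uncountable family $\D_0$ of designs for which the sets $D^\circ$
are pairwise disjoint. We choose traps $\xi_i$ and uncountable families $\D_i\subset\D_0$ with the
following property: appending to $(\xi_1,\dots,\xi_i)$ any trap with this history and with design in
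$\D_i$ gives a special sequence.

Suppose that $\xi_1,\dots,\xi_i$ and $\D_i$ have been chosen. There are a number $n$ and a countably
infinite family $\D'\subset\D_i$ such that $e_\alpha(\xi_l)\le n$ for all $l\le i$, $D'\in\D'$, and
$\alpha\in(D')^\circ$. For all but countably many $D\in\D_i$, the set $D^\circ$ lies above all the sets
$(D')^\circ$ with $D'\in\D'$. For such a $D$, only finitely many $\alpha$ satisfy $e_\beta(\alpha)<n$ for
some $\beta\in D^\circ$. Hence there is a $D'\in\D'$ with
$$
e_\beta(\alpha)\ge n\qquad\text{for all }\alpha\in(D')^\circ\text{ and }\beta\in D^\circ.
$$
For these $\alpha$ and $\beta$ we have $\xi_1,\dots,\xi_i\in C(\alpha,\beta)$.

One design $D'$ serves uncountably many $D$. Let $\xi_{i+1}$ be a trap with design $D'$ and history
$(\xi_1,\dots,\xi_i)$. Let $\D_{i+1}$ consist of the designs served by $D'$ whose first mark exceeds
$\xi_{i+1}$. The new instances of condition (3) in Definition~\ref{d:special} have just been checked, and
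the other instances hold because $D'\in\D_i$ and $\D_{i+1}\subset\D_i$.
\end{proof}

\section{Extendability of field topologies}\label{s:main}

We can now answer Problems~\ref{pr1} and~\ref{pr2}. The first theorem follows immediately from
Propositions~\ref{p:tame} and~\ref{p:algtame}.

\begin{theorem}\label{t:alg}
Let $L$ be an extension of a field $K$ that is algebraic or has countable dimension. Then every ring
topology on $K$ is induced by a ring topology on $L$, and every field topology on $K$ is induced by a
field topology on $L$. In particular, every topological field is a subfield of an algebraically closed
topological field.
\end{theorem}

In the next two theorems, $K$ is the field of rational functions in $\aleph_1$ indeterminates over a
countable field $k$, equipped with the data of Section~\ref{s:field}.

\begin{theorem}\label{t:strict}
The field $K$ has a locally bounded field topology $\tau_1$ that is not induced by any ring topology on
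$K(t)$.
\end{theorem}

\begin{proof}
Theorem~\ref{t:cons} with $T=\emptyset$ gives $1\notin\fa$. So
$$
\fb=\{a/(1+a'):a,a'\in\fa\}
$$
is a non-zero proper ideal of the ring $R_1=(1+\fa)^{-1}R$, and $1+\fb$ consists of units of $R_1$. Since
$K$ is the field of fractions of $R_1$, the sets $c\fb$ with $c\in K^\times$ form a base at zero of a
locally bounded ring topology $\tau_1$. It is a field topology, because $(1+c\fb)^{-1}\subset1+c\fb$ for
$c\in R_1$.

Suppose that a ring topology on $K(t)$ induces $\tau_1$. Then it is admissible, and it has a neighborhood
$W$ of zero with $W\cap K\subset\fb$. By Proposition~\ref{p:trap}, there is a trap $\xi$ of order $1$ with
constant $1$ such that $\eta_\xi\in W$. Thus $\eta_\xi(1+a')=a$ for some $a,a'\in\fa$. With
$v=1-\eta_\xi$, this reads
$$
1=v+va'-a'+a,
$$
contrary to Theorem~\ref{t:cons} for $T=\{\xi\}$.
\end{proof}

\begin{theorem}\label{t:weak}
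If $k$ has characteristic zero, then $K$ has a field topology $\tau_2$ such that $K(t)$ admits no ring
topology for which the inclusion $(K,\tau_2)\to K(t)$ is continuous.
\end{theorem}

\begin{proof}
For a complete special sequence $S=(\xi_1,\dots,\xi_m)$, put
$$
w_S=z(S)-\eta_{\xi_1}-\dots-\eta_{\xi_m}.
$$
For $n\in\w$, let $U_n$ be the union of the $R$-modules
\begin{equation}\label{e:U}
\fa+\sum_{\emptyset\ne I\subset\{1,\dots,r\}}R\prod_{l\in I}w_{S_l}
\end{equation}
over all finite lists $S_1,\dots,S_r$ of complete special sequences, repetitions allowed, with
$\sum_l1/d(S_l)\le2^{-n}$. Clearly, $RU_n\subset U_n$. Concatenating lists, we see that
$U_{n+1}-U_{n+1}\subset U_n$ and $U_{n+1}U_{n+1}\subset U_n$.

\begin{claim}
$1\notin U_0$.
\end{claim}

\begin{proof}
Given a list with $\sum_l1/d(S_l)\le1$, take the set $T$ from Proposition~\ref{p:select}. Let $\zeta_l$ be
the unique term of $S_l$ in $T$. Then $w_{S_l}$ is $z_{\zeta_l}-\eta_{\zeta_l}$ minus a sum of forms
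$\eta_\xi$ with $\xi\notin T$. A trap of order $d$ occurs among $\zeta_1,\dots,\zeta_r$ at most $d$ times.
Expanding the products, we see that every element of the module \eqref{e:U} is a $k$-linear combination of
proper $T$-monomials. By Theorem~\ref{t:cons}, this module does not contain $1$.
\end{proof}

Since $K$ is the field of fractions of $R$, the sets $cU_n$, where $c\in K^\times$ and $n\in\w$, form a
filter base. By the inclusions above and the claim, they form a base at zero of a ring topology $\tau$ on
$K$. Let $\tau_2=\tilde\tau\subset\tau$ be the field topology given by Proposition~\ref{p:gko}.

Suppose that $K(t)$ has a ring topology for which the inclusion is $\tau_2$-continuous. Then the inclusion
is $\tau$-continuous, and the topology on $K(t)$ is admissible because $\fa\subset U_n$ for all $n$. Choose
a neighborhood $W$ of zero in $K(t)$ with $1\notin W+W$, and choose $c$ and $n$ with $cU_n\subset W$. Put
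$d=2^n$ and $m=d^3(d+3)$. Let $W'$ be a neighborhood of zero such that every sum of $m$ elements of $cW'$
lies in $W$. By Proposition~\ref{p:special}, there is a complete special sequence $S=(\xi_1,\dots,\xi_m)$ of
order $d$ with constant $1/c$ such that all $\eta_{\xi_i}$ lie in $W'$. Then $w_S\in U_n$, and
$$
1=cw_S+c(\eta_{\xi_1}+\dots+\eta_{\xi_m})\in W+W,
$$
a contradiction.
\end{proof}

\begin{theorem}\label{t:max}
\begin{enumerate}
\item In every characteristic, there is an algebraically closed totally disconnected topological field of
cardinality $\aleph_1$ that is not a proper subfield of any topological field. In particular, it does not
embed in a connected topological field.
\item There is an algebraically closed topological field of characteristic zero and cardinality $\aleph_1$
over which every Hausdorff topological division algebra is one-dimensional.
\end{enumerate}
\end{theorem}

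\begin{proof}
Let $\bar K$ be the algebraic closure of $K$.

1. By Theorem~\ref{t:alg}, the topology $\tau_1$ is induced by a field topology $\rho$ on $\bar K$. The ring
$R_1$ is not a field, so it lies in a valuation ring $O\ne\bar K$ of $\bar K$. Let $\rho'$ be the field
topology with base $\{cO:c\in\bar K^\times\}$ at zero. Since $\bar K$ is algebraic over $K$, each set $cO$
contains a set $c'O$ with $c'\in K^\times$, and hence contains $c'\fb$. Therefore the supremum of $\rho$ and
$\rho'$ is a field topology that still induces $\tau_1$ on $K$. It is totally disconnected, because the open
subgroups $cO$ have zero intersection.

A topological field properly containing $\bar K$ would contain an element $t$ transcendental over $K$. Its
subfield $K(t)$ would contradict Theorem~\ref{t:strict}.

2. Extend $\tau_2$ to a field topology on $\bar K$ by Theorem~\ref{t:alg}. In a division algebra over
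$\bar K$, any element $t\notin\bar K$ is transcendental over $K$. If the algebra is a Hausdorff topological
algebra, then its subfield $K(t)$ contradicts Theorem~\ref{t:weak}.
\end{proof}

\begin{remark}
If $F$ is a countable field, then $F(t)$ has countable dimension over $F$. So by Theorem~\ref{t:alg}, the
cardinality $\aleph_1$ in Theorems~\ref{t:strict}, \ref{t:weak}, and~\ref{t:max} cannot be lowered.
\end{remark}

The proof of Theorem~\ref{t:weak} uses characteristic zero only to obtain traps of arbitrarily high order in
Proposition~\ref{p:trap}.

\begin{problem}
Does Theorem~\ref{t:weak} hold in positive characteristic?
\end{problem}

We also leave open whether the counterexamples can be made metrizable.

\begin{problem}
Does the topology of every metrizable topological field $F$ extend to $F(t)$?
\end{problem}

\end{document}
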